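\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{LemmaProof}{\textbf{Proof. }}{\par\noindent\textbf{The Lemma is proved.}}
\newenvironment{TheoremProof}{\textbf{Proof. }}{\par\noindent\textbf{The Theorem is proved.}}

\title{{\Large \textbf{Interval colorings of edges of almost all graphs}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $G$ be a graph. We write $d(x)$ for the degree of a vertex $x$, and $\delta(G)$, $\Delta(G)$, $\chi'(G)$ for the least degree, the greatest degree and the chromatic index. A proper coloring of edges by integers is an \emph{interval coloring} if the colors at every vertex are consecutive. As in \cite{AK}, $\mathfrak N$ is the class of graphs having such a coloring. For connected $G\in\mathfrak N$, the least and the greatest possible numbers of colors are $w(G)$ and $W(G)$. The random graph on $n$ vertices with edge probability $p$ is $G(n,p)$, and ``a.a.s.'' means with probability tending to $1$.

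Asratian and Kamalian \cite{AK} introduced these colorings as a model of timetables without idle periods, and showed that $G\in\mathfrak N$ implies $\chi'(G)=\Delta(G)$. Membership in $\mathfrak N$ is $NP$-complete even for bipartite graphs \cite{Sev}. The known families in $\mathfrak N$ are regular, have small degrees or have a special structure (see \cite{CP}). For an arbitrary graph, the known results give only a decomposition into many members of $\mathfrak N$ \cite{AZ,AG}.

Here we determine what happens for a typical graph. Erd\H{o}s and Wilson \cite{EW} proved that almost all graphs satisfy the necessary condition $\chi'=\Delta$. We prove that almost all graphs belong to $\mathfrak N$ (Theorem \ref{t1}), and we find $w$ and $W$ asymptotically (Theorem \ref{t2}). It turns out that $w$ is about $\Delta$ for even $n$, but about $2\Delta$ for odd $n$. We know of no earlier result on interval colorability of random graphs. We also treat random bipartite graphs with equal parts (Theorem \ref{t3}), and prove the case $(4,8)$ of the conjecture on biregular graphs (Theorem \ref{t4}).

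Odd $n$ is the difficult case. No color can then meet all vertices, so some two vertices must have disjoint sets of colors. Our model is Kamalian's coloring \cite{Kam} of a complete bipartite graph, in which the edge $x_iy_j$ has color $i+j$. We cut the vertices into classes and the colors into blocks, and give most edges between classes $i$ and $j$ a color from block $i+j$. This pattern has no room for the irregularities of a random graph. We create room by shifting the first and the last class slightly towards the middle. After the irregularities are corrected, the coloring is completed by a theorem of Keevash.

\medskip

For disjoint or equal sets $P,Q$, a graph \emph{between} $P$ and $Q$ is a bipartite graph with these parts if $P\ne Q$, and any graph on $P$ if $P=Q$. By $e(X,Y)$ we denote the number of ordered pairs of adjacent vertices in $X\times Y$. All asymptotic estimates are uniform, and their constants may depend on a fixed $p\in(0,1)$.

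We use the following case of Keevash's theorem on partite decompositions \cite{K2,K3}. \emph{For every $\alpha>0$ there are $h$, $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $P,Q,C$ have sizes in $[\alpha N,N]$, where $P,Q$ are disjoint or equal and $C$ is disjoint from both. Let $\Gamma$ be the union of a graph between $P$ and $Q$, one between $P$ and $C$, and (if $Q\neq P$) one between $Q$ and $C$, each of density at least $\alpha$. Suppose that:}
\begin{itemize}
\item \emph{for each part $Z$, any $h$ or fewer vertices from the parts joined to $Z$ have $(1\pm c)\pi|Z|$ common neighbors in $Z$, where $\pi$ is the product of the corresponding densities;}
\item \emph{every vertex of $P\cup Q$ has half of its neighbors in $C$;}
\item \emph{every vertex of $C$ has equally many neighbors in $P$ and in $Q$, and an even number of them if $P=Q$.}
\end{itemize}
\emph{Then $\Gamma$ decomposes into triangles, each with exactly one vertex in $C$.}

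In the next two lemmas $N\to\infty$.

\begin{Lemma}\label{l1}
Let $H$ be a graph between $P$ and $Q$, and $C$ a set of colors, where $|P|,|Q|,|C|=\Theta(N)$. Suppose that for each fixed $k$, any $k$ vertices of $P$ have $p^k|Q|+o(N)$ common neighbors, and symmetrically for $Q$. Let each vertex $x$ have a list $\Lambda(x)\subseteq C$ with $|\Lambda(x)|=d_H(x)=|C|-o(N)$. Suppose that each color is missing from $o(N)$ lists, and lies in equally many lists of $P$ and of $Q$ (in an even number of lists if $P=Q$). Then $H$ has a proper edge coloring with exactly the colors $\Lambda(x)$ at each $x$.
\end{Lemma}

\begin{LemmaProof}
Join each $x$ to the colors of $\Lambda(x)$ and apply Keevash's theorem. A triangle $xyc$ gives the color $c$ to the edge $xy$.
\end{LemmaProof}

\begin{Lemma}\label{l2}
Let $H$ be a graph between sets $P,Q$ of size $O(N)$, in which $e(X,Y)=\Omega(N^2)$ whenever $X\subseteq P$ and $Y\subseteq Q$ have size $\Omega(N)$.

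a) Let all degrees be $\Omega(N)$. Let $f$ be a positive integer function on $P\cup Q$ with $\max f\le2\min f=o(N)$ and with equal sums on $P$ and $Q$ (an even sum if $P=Q$). Then $H$ has a subgraph with degrees $f$.

b) If $|Q|-|P|=\Omega(N)$ and the vertices of $P$ have degrees $\Omega(N)$, then some matching covers $P$.
\end{Lemma}

\begin{LemmaProof}
a) Take a subgraph $F$ with degrees at most $f$ and with the most edges. If it does not suffice, there are deficient vertices $u\in P$ and $v\in Q$, where $u=v$ is allowed if two edges are lacking there. Choose disjoint sets $X,Y$ of size $\Omega(N)$, avoiding $u,v$, and consisting of neighbors in $H-F$ of $u$ and of $v$, respectively. By maximality, their vertices have degrees $f$ in $F$. So their sets of $F$-neighbors $X',Y'$ have size $\Omega(N)$. Since $F$ has $o(N^2)$ edges, some edge $x'y'$ of $H-F$ joins $X'$ to $Y'$ and avoids $u,v$. Take $xx',yy'\in F$ with $x\in X$, $y\in Y$. Replacing these two edges by $ux$, $x'y'$, $yv$ enlarges $F$, a contradiction.

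b) Hall's condition is clear for sets no larger than the least degree in $P$. A larger set has all but $o(N)$ vertices of $Q$ as neighbors.
\end{LemmaProof}

\medskip

Let $G=G(n,p)$ and $L=\ln n$. Set
$$
\mu=pn,\qquad K=\lfloor\sqrt n\,L^{-0.49}\rfloor,\qquad m=n/K,\qquad g=\mu/K=pm,
$$
$$
\beta=L^{-0.01},\qquad R=L^{0.02},\qquad \eta=L^{-0.2}.
$$
Then $g=\Theta(\sqrt n\,L^{0.49})$, and
$$
g=o(\sqrt{nL}),\qquad \sqrt{nL}=o(Rg),\qquad R^2\eta=o(\beta),\qquad nL^{0.53}=o(\beta g^2).
$$

If $n$ is even, let $G'=G$, with its vertices in their natural order. If $n$ is odd, let $v^*$ be a vertex of least degree and $G'=G-v^*$. In this case list the neighbors of $v^*$ first and then the other vertices, each group in its natural order. A \emph{segment} is a set of consecutive vertices of $G'$.

Cut $G'$ into consecutive segments $V_0,\dots,V_{K-1}$ of even size, called \emph{classes}, so that $A_k=V_0\cup\dots\cup V_{k-1}$ has $km+O(1)$ vertices. For $x\in V(G')$ put
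$$
\varphi(x)=2+\max_A\big|e(\{x\},A)-p|A|\big|,
$$
where $A$ runs over the initial segments. Degrees are always taken in $G$, so $|d(x)-\mu|\le\varphi(x)$. Call $x$ \emph{heavy} if $d(x)\ge\mu$, and let $J=[\mu-\sqrt n,\mu+\sqrt n]$.

\begin{Lemma}\label{l3}
A.a.s.\ the following hold.
\begin{itemize}
\item[(P1)] $\varphi(x)\le3\sqrt{nL}$ for all $x$, and each class has only $o(\sqrt n)$ vertices with $\varphi(x)>\eta g$.
\item[(P2)] $e(A,B)=p|A||B|+O(n\sqrt L)$ for all initial segments $A,B$.
\item[(P3)] In each class, all but $o(\sqrt n)$ integers of $J$ occur as the degree of at least two vertices.
\item[(P4)] Let $Z$ be a segment with $|Z|\le2m$. It has $|Z|/2+o(g)$ heavy vertices, and every vertex of $G'$ has $p|Z|/2+o(g)$ heavy neighbors in $Z$. For fixed $k$, any $k$ vertices of $G'$ have $p^k|Z|+o(g)$ common neighbors in $Z$.
\item[(P5)] $e(X,Y)\ge p|X||Y|/2$ for all sets $X,Y$ of at least $\sqrt n$ vertices.
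\item[(P6)] $\mu-3\sqrt{nL}\le\delta(G)\le\mu-40g$.
\end{itemize}
\end{Lemma}

\begin{LemmaProof}
Property (P6) follows from $\delta(G)=\mu-(1+o(1))\sqrt{2p(1-p)nL}$ \cite{Bol}. Property (P5) follows from Chernoff's inequality and a union bound.

For odd $n$, fix a vertex $v$ and its neighborhood. The order obtained with $v$ in the role of $v^*$ is independent of $G-v$. So it suffices to prove (P1)--(P4) for a fixed order with failure probability $o(1/n)$. Hoeffding's inequality gives the first part of (P1), (P2), and the last part of (P4).

For the rest, expose the edges inside a class (for (P4), inside $Z$ together with the given vertex). The numbers of neighbors in initial parts of this set differ from their means by $o(\sqrt n)$, with the required probability. The remaining edges at different vertices of the set are independent.

By the maximal form of Hoeffding's inequality, $\varphi(x)>\eta g$ now has probability $\exp(-\Omega(L^{0.58}))$. By the central limit theorem, $x$ is heavy with probability $1/2+o(1)$. Chernoff's inequality completes (P1) and (P4).

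Finally, by the local limit theorem, $d(x)$ takes each integer value in $J$ with probability $\Omega(n^{-1/2})$. As $m/\sqrt n\to\infty$, the expected number of values violating (P3) is $o(\sqrt n)$. Changing one degree changes this number by at most $1$, so McDiarmid's inequality gives (P3).
\end{LemmaProof}

\medskip

From now on $G$ satisfies (P1)--(P6). Define the ideal starting times
$$
\tau_0=\beta g,\qquad \tau_i=ig\quad(0<i<K-1),\qquad \tau_{K-1}=(K-1-\beta)g,
$$
and put $t_i=\lfloor\tau_i\rfloor$ and $t_{K+i}=t_i+\lceil\mu\rceil$ for $0\le i<K$. We first choose the set of colors at each vertex.

\begin{Lemma}\label{l4}
One can assign to each vertex $x$ an interval of integers $I(x)=[s(x),s(x)+d(x))$, and split each $V_i$ into a set $U_i$ of \emph{ordinary} vertices and $O(\eta g)$ \emph{exceptional} vertices, so that:
\begin{itemize}
\item[(I1)] every integer lies in an even number of intervals;
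\item[(I2)] for $x\in U_i$ we have $\varphi(x)\le\eta g$; moreover $s(x)=t_i$ if $i<K-1$, and $s(x)+d(x)=t_{2K-1}$ if $i=K-1$;
\item[(I3)] for exceptional $x\in V_i$ we have $s(x)=ig+O(Rg)$ and $\varphi(x)+9g\le s(x)\le\mu-\varphi(x)-9g$;
\item[(I4)] $\sum_{i<k}\sum_{x\in V_i}(s(x)-\tau_i)=o(\beta g^2)$ for all $k$;
\item[(I5)] if $n$ is odd, then $I(v^*)\subseteq[10g,\mu-29g)$.
\end{itemize}
\end{Lemma}

\begin{LemmaProof}
In each class, form as many disjoint pairs as possible of vertices with equal degrees and $\varphi\le\eta g$. Call them \emph{twins}, and place their intervals as in (I2). By (P1), the set $Z_i$ of unpaired vertices of $V_i$ has size $O(\eta g)$, and this size is even. By (P1) and (P3), all but $o(\sqrt n)$ integers of $J$ are degrees of twins of $V_i$.

List $Z_i$ as $z_1,z_2,\dots$ in order of non-increasing degree. Give $z_{2j-1}$ and $z_{2j}$ intervals with the same right end, and put $s(z_{2j+1})=s(z_{2j})$. The integers covered an odd number of times by this \emph{chain} form an interval $[x_i,y_i)$ of length at most $6\sqrt{nL}$, and all starts lie in $[x_i,y_i]$. (If $Z_i$ is empty, take $x_i=y_i$ and regard this point as the mean start.)

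Translate the chains in turn, so that the mean start of the $i$-th chain is within $2$ of the point of $[Rg,\mu-Rg]$ nearest to $ig$, and so that $x_i\equiv y_{i-1}\pmod2$ for $i\ge1$. For odd $n$, choose $s(v^*)\in[10g,10g+2]$ with $s(v^*)\equiv x_0\pmod2$. Then (I5) follows from (P6).

The set of integers now covered an odd number of times is the symmetric difference of the half-open intervals with the following pairs of ends:
\begin{itemize}
\item $y_{i-1}$ and $x_i$, for $1\le i<K$;
\item for even $n$, the pair $x_0$, $y_{K-1}$;
\item for odd $n$, the pair $s(v^*)$, $x_0$ and the pair $y_{K-1}$, $s(v^*)+d(v^*)$.
\end{itemize}
All these intervals have even length. For the last one this holds because the sum of all degrees is even. All their ends lie in $[10g,\mu-29g]$.

Cut these intervals into pieces of even length at most $2\sqrt n$. Assign each piece to a class $V_i$ with $ig$ within $O(Rg)$ of it, so that each class receives $O(Rg/\sqrt n)$ pieces. For a piece $[x,x+2y)$, take in its class unused twins $u,u'$ of some degree $r+y$ and unused twins $v,v'$ of degree $r$. They exist, since $y\le\sqrt n$ leaves $\Omega(\sqrt n)$ choices of $r$. Move their intervals to
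$$
s(u)=x,\qquad s(v)=s(u')=x+y,\qquad s(v')=x+2y .
$$
This changes the parity exactly on $[x,x+2y)$. So (I1) holds after all pieces are treated.

Declare the sets $Z_i$ and the moved twins exceptional. Then (I2) and (I3) hold. In (I4), the ordinary vertices contribute $O(n+\eta g^2)$. The chains contribute $O(n+R^2\eta g^2)$, since all but $O(R)$ of them are centered at $\tau_i+O(1)$. The moved twins contribute $O(K\cdot Rg/\sqrt n\cdot Rg)=O(nL^{0.53})$.
\end{LemmaProof}

\begin{Theorem}\label{t1}
For every fixed $p\in(0,1)$, a.a.s.\ $G(n,p)\in\mathfrak N$. In particular, almost all graphs have an interval coloring.
\end{Theorem}

\begin{TheoremProof}
We color the edges so that the colors at each $x$ are exactly $I(x)$. At any moment, a color is \emph{free} at $x$ if it lies in $I(x)$ and is not yet used at $x$.

The \emph{blocks} of colors are $B_T=[t_T,t_{T+1})$ for $0\le T\le2K-2$. They have length $(1+o(1))g$ and cover all the intervals. The class $i$ is \emph{due} in $B_T$ if $i\le T<i+K$. The due classes are consecutive, and $i$ is due if and only if $T-i$ is.

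A color within $2\eta g$ of some $t_T$ is a \emph{border} color. By (I2), any other color lies in the interval of an ordinary vertex exactly when its class is due. The interval of a heavy ordinary vertex contains all blocks in which its class is due, and the interval of any other ordinary vertex is contained in these blocks.

\medskip
\emph{Step 1. Edges at $v^*$ and at exceptional vertices.}
For odd $n$, give the colors of $I(v^*)$, in increasing order, first to the edges leading to ordinary vertices (in their order) and then to the other edges at $v^*$. These colors are free at the other ends, for the following reasons. All other intervals extend beyond $\mu-g$. If the $j$-th ordinary neighbor is in $V_i$, then $j\ge i(m-O(\eta g))\ge ig$, so its interval starts before $j+g$. An exceptional neighbor has $s(x)\le p\mu+O(Rg)$, and its edge receives a color $(1-o(1))\mu$.

We color every other edge with an exceptional end so that
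\begin{equation}\label{disp}
\text{an edge between $V_i$ and $V_j$ receives a color $(i+j)g+O(Rg)$.}
\end{equation}
Only exceptional vertices of $O(R)$ classes can then use a given color at a given class, or a color of a given block at a given vertex. So throughout this step
\begin{equation}\label{sparse}
\begin{array}{l}
\text{each color is used at $O(R\eta g)$ ordinary vertices of each class, and}\\
\text{each ordinary vertex has $O(R\eta g)$ used colors in each block.}
\end{array}
\end{equation}

First let both ends of the edge be exceptional. By (I3), both intervals contain $[\mu-9g,\mu+9g)$, and their intersection is within $O(Rg)$ of $(i+j)g$. So it contains $\lceil g\rceil$ colors satisfying (\ref{disp}). Only $O(R\eta g)$ of them are used at the two ends. Hence these edges can be colored greedily.

Now treat the exceptional vertices $u$ one at a time. List the ordinary neighbors of $u$ in order, and its free colors in increasing order. The two lists have equal length. Suppose that the $k$-th neighbor lies in $V_j$. By (\ref{disp}), the number of used colors at $u$ below any point $s(u)+jg+O(Rg)$ differs by $O(R\eta g)$ from the number of exceptional neighbors of $u$ in $A_j$. So the $k$-th free color is within $\varphi(u)+2g$ of $s(u)+jg$.

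Cut both lists at the same positions into groups of size between $g$ and $2g$. The colors of a group span at most $3g$. So the colors in the group of a neighbor from $V_j$ are within $\varphi(u)+5g$ of $s(u)+jg$. They satisfy (\ref{disp}). By (I3) they lie in $[jg+4g,jg+\mu-4g]$, and hence in the interval of this neighbor. By (\ref{sparse}), each neighbor in a group excludes $o(g)$ of its colors, and each color excludes $o(g)$ of its neighbors. Hall's theorem matches the neighbors with the colors.

After this step all uncolored edges join ordinary vertices. Each vertex has as many free colors as uncolored edges. By (I1), each color is free at an even number of vertices. These properties persist.

\medskip
\emph{Step 2. How a color is balanced.}
For $0\le k,l\le K$ and $x\in V(G')$ put
$$
\psi_{kl}(x)=[x\in A_k]+[x\in A_l]-1,
$$
where a bracket is $1$ if the statement in it is true, and $0$ otherwise. For a color $c$, let $z_c(k,l)$ be the sum of $\psi_{kl}$ over the vertices at which $c$ is free. Note that $z_c(k,k)$ is even.

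Call $(k,l)$ a \emph{cut} of $B_T$ if $k+l=T+1$ and $1\le k,l\le K-1$. Its two \emph{links} are the pairs of classes $(k-1,l-1)$ and $(k,l)$. All these classes are due.

Let $c\in B_T$ be free only in due classes, at $a_i$ vertices of $U_i$. Suppose that for every cut we have integers $x_c(k,l),y_c(k,l)\ge0$, symmetric in $k,l$ and even for $k=l$, such that
$$
x_c(k,l)-y_c(k,l)=z_c(k,l).
$$
For other pairs put $x_c=y_c=0$. Suppose that $c$ is placed on edges of the first link covering $x_c(k,l)$ vertices of each of its classes, and on edges of the second link covering $y_c(k,l)$ vertices of each of its classes. For due classes with $i+j=T$, the color then remains free at
$$
r_i=a_i-x_c(i+1,j)-y_c(i,j+1)
$$
vertices of $U_i$. We claim that
\begin{equation}\label{bal}
r_i=r_j,\qquad\text{and $r_i$ is even if $i=j$.}
\end{equation}
Indeed, if $(i+1,j)$ is not a cut, then $i=K-1$ or $j=0$, and $z_c(i+1,j)=0$ because $c$ is free only in due classes. The same holds for $(i,j+1)$. Therefore
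$$
r_i-r_j=a_i-a_j-z_c(i+1,j)+z_c(i,j+1)=0 .
$$
For $i=j$ we have $r_i\equiv a_i+z_c(i+1,i)\equiv\sum_q a_q\equiv0\pmod2$.

Next we show that after Step 1, for every cut of $B_T$ and every non-border color $c\in B_T$,
\begin{equation}\label{z}
z_c(k,l)=O(R\eta g).
\end{equation}
The sum of $\psi_{kl}$ over all vertices of the due classes is $O(1)$, since $k+l=T+1$ and $|A_q|=qm+O(1)$. The set of vertices of $G'$ whose intervals contain $c$ differs from this set in $O(R\eta g)$ exceptional vertices. Finally, an edge $uv$ of $G'$ with color $c$ has $\psi_{kl}(u)+\psi_{kl}(v)=0$, unless its ends lie in classes $k+O(R)$ and $l+O(R)$. This follows from (\ref{disp}), and there are $O(R\eta g)$ such edges.

\medskip
\emph{Step 3. Border colors.}
We treat these colors one at a time, and use each at all vertices where it is free. A border color of $B_T$ will be placed only between classes whose indices have sum $T-1$, $T$ or $T+1$. So this step colors $O(\eta g)$ edges from any vertex to any class. In each class fix three disjoint segments of length $\lfloor m/20\rfloor$.

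Let $c\in B_T$ be a border color. At most one class departs from the rule that $c$ lies in the intervals of exactly those ordinary vertices whose class is due. By (P4), it does so in at most $m/2+o(g)$ vertices. There are two cases.

1) The class is due. Then it is the lowest or the highest due class, and $c$ is missing from the intervals of $D\le m/2+o(g)$ of its ordinary vertices. (If no class departs from the rule, take $D=0$.)

2) The class is not due. Then it is the class $T-K$, or the class $K-1=T+1$. Let $c$ be free at $D\le m/2+o(g)$ of its vertices. Match these vertices by uncolored edges into $U_{K-1}$ or into $U_0$, respectively, using vertices outside the three segments at which $c$ is free. This is possible by Lemma \ref{l2}b, (P4) and (P5). Color this matching with $c$.

In both cases $c$ is now free only in due classes. We have $a_i=m-o(g)$, except that the lowest or the highest due class has $a_i=m-D-o(g)$. On these two classes $\psi_{kl}$ equals $1$ and $-1$, respectively. So the proof of (\ref{z}) gives $z_c(k,l)=\mp D+o(g)$, with the same sign for all cuts.

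Let $b=m/10+O(1)$ be even, and put
$$
x_c=b+\max(z_c,0),\qquad y_c=b+\max(-z_c,0).
$$
Then $r_i\ge m-D-2b-o(g)\ge m/4$ for each undepleted due class. The same bound holds for the depleted class, by (\ref{bal}), or trivially if it is the only due class.

Split the vertices of $U_i$ at which $c$ is free into sets of sizes $x_c(i+1,j)$, $y_c(i,j+1)$ and $r_i$, where $j=T-i$. Each nonempty set has size at least $b$. So we can give it its own segment, and put into it all heavy vertices of that segment at which $c$ is free. By (P4) and (\ref{sparse}), every vertex of a set has $\Omega(g)$ uncolored edges to the corresponding set in class $j-1$, $j+1$ or $j$. By (\ref{bal}), (P5) and Lemma \ref{l2}a with $f=1$, there is a perfect matching between any two corresponding sets. Color all these matchings with $c$.

From now on only non-border colors are free, and only in due classes. Let $C_T$ be the set of non-border colors of $B_T$. Then $|C_T|=(1+o(1))g$.

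\medskip
\emph{Step 4. The room created by the shift.}
Consider the coloring after Step 3. Let $h_x(T)$ be the number of free colors at $x$ below $t_T$. For $x\in U_i$ put
$$
\varepsilon_x(T)=\#\{\text{uncolored edges from $x$ to classes $j<T-i$}\}-h_x(T).
$$
This number is $0$ unless $i<T<i+K$. For such $T$,
\begin{equation}\label{eps}
\varepsilon_x(T)=(T-i)g-(t_T-\tau_i)+O(R\eta g).
\end{equation}
Indeed, this held before any edge was colored, by (I2). Apart from an edge to $v^*$, coloring an edge $xy$ changes $\varepsilon_x(T)$ only if its color lies on the wrong side of $t_T$ for the class of $y$. There are $O(R\eta g)$ such edges at $x$.

For $k+l\in\{T,T+1\}$ define
$$
\sigma_T(k,l)=\sum_{x\text{ ordinary}}\psi_{kl}(x)\,\varepsilon_x(T).
$$
Let $e^\circ$ count ordered pairs joined by uncolored edges of $G'$. Then
\begin{equation}\label{sig}
\sigma_T(k,l)=e^\circ(A_k,A_l)-\sum_x\psi_{kl}(x)h_x(T).
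\end{equation}
To see this, note that the edge terms give the sum of $[u\in A_k]+[v\in A_l]-1$ over ordered uncolored edges $uv$ with class sum below $T$. The summand is $1$ on $A_k\times A_l$, where the class sum is always below $T$. It would be $-1$ only if the class sum were at least $k+l\ge T$. In particular, (\ref{sig}) shows that $\sigma_T(k,k)$ is even.

We claim that for $1\le k,l\le K-1$,
\begin{equation}\label{room}
\sigma_T(k,l)=(1+o(1))\beta gm\qquad\text{or}\qquad \sigma_T(k,l)=(2+o(1))\beta gm .
\end{equation}

Follow the right side of (\ref{sig}) from the empty coloring onwards, summing over all of $G'$. Giving an edge $uv$ of $G'$ the color $c$ changes it by at most $2$. There is a change only if, for one order of the ends, either $u\in A_k$, $v\in A_l$, $c\ge t_T$, or $u\notin A_k$, $v\notin A_l$, $c<t_T$. By (\ref{disp}), Step 1 colored $O(R^2\eta g^2)$ such edges. Step 3 colored $O(\eta g^2)$ of them. The edges at $v^*$ cause a change of $O(n)$. So it suffices to evaluate (\ref{sig}) for the empty coloring.

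Put $\theta_i=\tau_i$ and $\theta_{K+i}=\tau_i+\mu$ for $0\le i<K$, and
$$
\bar h_i=\min(\mu,\max(0,\theta_T-\tau_i)).
$$
For $x\in V_i$, the value $h_x(T)$ is $d(x)$ if $i<T-K$, it is $t_T-s(x)$ if $T-K<i<T$, and it is $0$ if $i>T$. This fails only at $O(R\eta g)$ exceptional vertices, each with error $O(Rg)$. The ordinary vertices of the classes $T-K$ and $T$ have $h_x(T)=\bar h_i+O(\eta g)$.

The function $\psi_{kl}$ is constant on each of three segments. So by (P2) and (I4), replacing every $h_x(T)$ by $\bar h_i$ costs $o(\beta g^2)$. Replacing the class sizes by $m$ costs $O(n)$, by partial summation. Using (P2) once more, we obtain
\begin{equation}\label{ideal}
\sigma_T(k,l)=gm\,kl-m\Big(\sum_{i<k}\bar h_i+\sum_{i<l}\bar h_i-\sum_{i<K}\bar h_i\Big)+o(\beta g^2).
\end{equation}

Let $T\le K-1$. If $\beta$ were $0$, the bracket would equal
$$
g\Big(\sum_{i<k}+\sum_{i<l}-\sum_{i<T}\Big)(T-i)=g\Big(kl-\tfrac12(T-k-l)(T-k-l+1)\Big)=g\,kl .
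$$
The shift of $\tau_0$ lowers the bracket by $\beta g$. If $T=K-1$ and $k+l=T+1$, the shift of $\theta_T$ lowers it by a further $\beta g$. This proves (\ref{room}) for $T\le K-1$.

The main term of (\ref{ideal}) is unchanged by the reversal
$$
i\to K-1-i,\quad k\to K-k,\quad l\to K-l,\quad T\to2K-1-T,\quad \bar h\to\mu-\bar h .
$$
So (\ref{room}) holds for $T\ge K$ as well.

\medskip
\emph{Step 5. Moving edges to neighboring blocks.}
Let $x\in U_i$, $i<T<i+K$ and $j=T-i$. We shall color $\lambda_x(T)$ edges from $x$ to $U_{j-1}$ \emph{late}, in $B_T$, and $\rho_x(T)$ edges from $x$ to $U_j$ \emph{early}, in $B_{T-1}$. We require
\begin{equation}\label{flux}
\lambda_x(T)-\rho_x(T)=\varepsilon_x(T),\quad \sum_{x\in U_i}\lambda_x(T)=\sigma_T(i+1,j),\quad \sum_{x\in U_i}\rho_x(T)=\sigma_T(i,j).
\end{equation}
These conditions are compatible, because $\sigma_T(i+1,j)-\sigma_T(i,j)=\sum_{x\in U_i}\varepsilon_x(T)$.

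If $i=0$, then $\sigma_T(i,j)=0$ and we take $\rho_x(T)=0$. If $i=K-1$, then $\sigma_T(i+1,j)=0$ and we take $\lambda_x(T)=0$. Otherwise we choose the numbers $\rho_x(T)$, $x\in U_i$, as equal as possible. For all other $T$ put $\lambda_x(T)=\rho_x(T)=0$. By (\ref{eps}) and (\ref{room}), each number not set to $0$ is $1+o(1)$ times its class average, which is $\Theta(\beta g)$.

Consider a cut $(k,l)$ of $B_T$. Lemma \ref{l2}a gives a graph of uncolored edges between $U_{k-1}$ and $U_{l-1}$ with degrees $\lambda_x(T)$. It also gives one between $U_k$ and $U_l$ with degrees $\rho_x(T+1)$. The conditions on sums hold because $\sigma$ is symmetric and is even for $k=l$. Each pair of classes serves for at most two such \emph{link graphs}, so all of them can be taken edge-disjoint.

Split $\sigma_T(k,l)$ as evenly as possible into integers $x_c(k,l)$, $c\in C_T$. Do this symmetrically in $k,l$, and with even terms if $k=l$. Put $y_c=x_c-z_c$. By (\ref{sig}),
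$$
\sigma_T(k,l)-\sigma_{T+1}(k,l)=\sum_{c\in C_T}z_c(k,l),
$$
so the numbers $y_c(k,l)$ add up to $\sigma_{T+1}(k,l)$. By (\ref{z}) and (\ref{room}), they are positive and equal up to a factor $1+o(1)$. Thus each link graph $F$ has $\Theta(\beta g^2)$ edges, and Step 2 prescribes for each $c\in C_T$ a \emph{quota} of $(1+o(1))|E(F)|/|C_T|$ edges. The quotas add up to $|E(F)|$.

We color the link graphs edge by edge, never exceeding a quota. At all times, only $O(\beta g)$ colors of $C_T$ are not free at an ordinary vertex of a due class. Also, each color of $C_T$ fails to be free at only $O(\beta g)$ vertices of such a class.

Let $e$ be an uncolored edge of $F$, and let $c$ be below its quota. If some color free at both ends of $e$ is below its quota, use it. Otherwise the $(1-o(1))g$ colors free at both ends of $e$ have reached their quotas, and so occupy $(1-o(1))|E(F)|$ edges. Only $O(\beta^2g^2)=o(|E(F)|)$ edges of $F$ have an end at which $c$ is not free. So some edge $e'$ of $F$ has a color $c'$ that is free at both ends of $e$, while $c$ is free at both ends of $e'$. Recolor $e'$ with $c$, and color $e$ with $c'$. In the end all quotas are met exactly.

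\medskip
\emph{Step 6. Completion.}
Let $0\le i\le j<K$ and $T=i+j$. Let $H$ consist of the uncolored edges between $U_i$ and $U_j$, and let $\Lambda(x)$ be the set of colors of $C_T$ free at $x$.

Before Step 5, the difference $d_H(x)-|\Lambda(x)|$ was $\varepsilon_x(T+1)-\varepsilon_x(T)$. That step removed $\lambda_x(T+1)+\rho_x(T)$ edges of $H$ at $x$, and $\lambda_x(T)+\rho_x(T+1)$ colors from $\Lambda(x)$. By (\ref{flux}), we now have $d_H(x)=|\Lambda(x)|$.

By (\ref{bal}), each color of $C_T$ is free at equally many vertices of $U_i$ and $U_j$, and at an even number if $i=j$. Each list misses $o(g)$ colors, and each color is missing from $o(g)$ lists. Only $o(g)$ edges between the two classes have been colored at any vertex, so (P4) gives the required numbers of common neighbors. Lemma \ref{l1} colors $H$.

For a given vertex, different pairs $(i,j)$ use different blocks. So the resulting coloring is proper, and the colors at each $x$ are exactly $I(x)$.
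\end{TheoremProof}

\begin{Theorem}\label{t2}
For fixed $p\in(0,1)$ and $G=G(n,p)$, a.a.s.
$$
W(G)=(2+o(1))pn,\qquad
w(G)=\begin{cases}(1+o(1))pn,&\text{if $n$ is even,}\\ (2+o(1))pn,&\text{if $n$ is odd.}\end{cases}
$$
\end{Theorem}

\begin{TheoremProof}
All degrees are $(1+o(1))\mu$, and the coloring of Theorem \ref{t1} has $(2+o(1))\mu$ colors. Conversely, take an interval coloring with the colors $1,\dots,t$, and let $r=\lceil\sqrt n\,\rceil$. A vertex with the color $1$ has $r$ neighbors joined to it by the colors $1,\dots,r$. Likewise, $r$ vertices have a color greater than $t-r$. By (P5) an edge joins these two sets, so $t\le2\Delta(G)+2r$.

If $n$ is odd, no color meets all vertices. By Helly's property of intervals, some two vertices then have disjoint sets of colors. Hence $w(G)\ge2\delta(G)$.

Let $n$ be even and $\ell=\lceil6\sqrt{nL}\,\rceil$. Form twins as in Lemma \ref{l4}, but put all unpaired vertices into a single chain with starts in $[0,\ell]$. The chain covers oddly one interval, which has even length. Correct this by moving twins of $V_0$, as in that lemma. Let the remaining twins of the classes $i<K/2$ start at $0$, and let the other twins end at $\lceil\mu\rceil+2\ell$.

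Now each color of $[0,\lceil\mu\rceil+2\ell)$ lies in an even number of intervals, and no other color occurs. The colors of $[3\ell,\mu-\ell)$ lie in all intervals. Each of the other $O(\ell)$ colors lies in the intervals of all but $o(n)$ vertices of one half of the graph. By Lemma \ref{l2}a with $N=n$, these colors can be placed in turn on perfect matchings of their vertex sets. The uncolored edges form a regular graph, and Lemma \ref{l1} with $P=Q=V(G)$ colors it with the remaining colors. Thus $\Delta(G)\le w(G)\le\mu+O(\ell)$.
\end{TheoremProof}

\medskip

Timetables for teachers and classes correspond to bipartite graphs. For equal parts the last argument works without Keevash's theorem.

\begin{Theorem}\label{t3}
For fixed $p\in(0,1)$, the random bipartite graph with two parts of size $n$ and edge probability $p$ a.a.s.\ has an interval coloring with $pn+O(\sqrt{n\ln n})$ colors.
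\end{Theorem}

\begin{TheoremProof}
Split each part into a first and a second half, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By Chernoff's inequality, a.a.s.\ all degrees are within $\ell/2$ of $\mu$, every vertex has $\Omega(n)$ neighbors in both halves of the other part, and (P5) holds for sets in different parts. Degrees within one part are independent. So a.a.s.\ the number of vertices of any given degree in any half is within $n^{1/3}$ of its mean.

Hence all but $o(n)$ vertices can be arranged in pairs of equal degree, each pair taken from corresponding halves of the two parts. Let the pairs from the first halves start at $0$, and the pairs from the second halves end at $\lceil\mu\rceil+3\ell$.

Pair the remaining vertices arbitrarily across the parts, as $x_jy_j$. The numbers $e_j=d(x_j)-d(y_j)$ have sum $0$ and satisfy $|e_j|\le\ell$. So they can be ordered with all partial sums in $[-\ell,\ell]$. Put $s(x_j)=\ell+\sum_{i<j}e_i$ and $s(y_j)=s(x_j)+e_j$. Then the two parts have the same starts and the same ends, so each color lies in equally many intervals of each part.

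All but $O(\ell)$ of the colors lie in all intervals. Place the others on perfect matchings by Lemma \ref{l2}a, as before. The rest of the graph is regular and bipartite, and K\"onig's theorem completes the coloring.
\end{TheoremProof}

\medskip

A bipartite multigraph is \emph{$(a,b)$-biregular} if all degrees in one part are $a$ and all degrees in the other are $b$. Hansen \cite{Han,JT} conjectured that biregular graphs belong to $\mathfrak N$. For $a<b$, the settled cases listed in \cite{CP} are $(2,b)$ and $(3,6)$, apart from the trivial case $a=1$. Casselgren and Toft \cite{CT} proved the case $(3,6)$. For $(4,8)$ they obtained a \emph{cyclic} interval coloring, in which the last and the first colors count as consecutive. We borrow their use of Petersen's theorem.

\begin{Theorem}\label{t4}
Every $(4,8)$-biregular multigraph has an interval coloring with at most $10$ colors.
\end{Theorem}

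\begin{TheoremProof}
Let $X$ be the part of degree $4$, and $Y$ the other part. Taking alternate edges of Euler tours, split the multigraph into two $(2,4)$-biregular multigraphs $F$ and $H$. Regard $F$ as a $4$-regular multigraph on $Y$, possibly with loops, whose edges are the vertices of $X$. Petersen's theorem gives a partition $X=X^-\cup X^+$ such that $F$ is $2$-regular on $X^-\cup Y$ and on $X^+\cup Y$. Color these two subgraphs properly with $3,4$ and with $7,8$, respectively.

Split the edges of $H$ at every vertex into pairs. If $y\in Y$ has exactly two edges to $X^-$, let them form a pair. The pairs define closed trails of even length. So the edges can be labeled \emph{odd} and \emph{even}, with both labels in every pair.

Form a $2$-regular multigraph $M$ with nodes $y^{\rm o},y^{\rm e}$ for $y\in Y$. Each $x\in X$ gives an edge of $M$ joining $y^{\rm o}$ to $z^{\rm e}$, where $xy$ is the odd and $xz$ is the even edge at $x$. The two halves of this edge represent $xy$ and $xz$. Call the even half \emph{safe} if $x\in X^-$, and the odd half safe if $x\in X^+$.

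Orient the cycles of $M$. Each node selects one of its two half-edges. A node without a safe half selects its forward edge, and the next node selects the other, safe, half of that edge. Every other node selects any safe half. Thus an unsafe half is selected only together with its safe half.

Color the edges of $H$ by the following table.
$$
\begin{array}{c|ccc}
 &\text{not selected}&\text{selected, }x\in X^-&\text{selected, }x\in X^+\\ \hline
\text{odd}&5&1&9\\
\text{even}&6&2&10
\end{array}
$$
A vertex of $X^-$ receives $\{1,2\}$, $\{2,5\}$ or $\{5,6\}$, which forms an interval with $3,4$. A vertex of $X^+$ receives $\{5,6\}$, $\{6,9\}$ or $\{9,10\}$, which forms an interval with $7,8$.

A vertex $y\in Y$ has the colors $3,\dots,8$, one of $1,9$, and one of $2,10$. The color $1$ occurs only if both odd edges at $y$ lead to $X^-$. The color $10$ occurs only if both even edges lead to $X^+$. By the choice of pairs, these cannot happen together. So the colors at $y$ are $1,\dots,8$, or $2,\dots,9$, or $3,\dots,10$.
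\end{TheoremProof}

\bigskip
\begin{center}
\textbf{Resume}
\end{center}

Let $p\in(0,1)$ be fixed. The results of the paper are as follows.

\textbf{Theorem 1.} The graph $G(n,p)$ a.a.s.\ has an interval coloring.

\textbf{Theorem 2.} A.a.s.\ the greatest number of colors is $(2+o(1))pn$. The least number is $(1+o(1))pn$ for even $n$ and $(2+o(1))pn$ for odd $n$.

\textbf{Theorem 3.} A random bipartite graph with equal parts a.a.s.\ has an interval coloring with $(1+o(1))\Delta$ colors.

\textbf{Theorem 4.} Every $(4,8)$-biregular multigraph has an interval coloring.

We do not settle Hansen's conjecture in general, and we do not treat random bipartite graphs with unequal parts or the case $p\to0$.

\end{document}
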